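\documentclass[letterpaper,reqno,11pt]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\LPOPT}{\mathsf{LPOPT}}
\DeclareMathOperator{\Conv}{\mathsf{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Deterministic $5/2$-Approximation Algorithm for Demand Matching via Iterative Packing with Vetoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The demand matching problem asks for a heaviest set of edges whose demands respect a capacity at every vertex. On general graphs, the best known approximation ratio is $3/2+\sqrt2+\varepsilon\approx 2.914+\varepsilon$, attained by a randomized algorithm of Goemans and Pan [arXiv 2026]. On hypergraphs with edges of size at most $k\ge3$, the best known ratio is $2k$, due to Parekh [IPCO 2011].

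We give a deterministic polynomial-time $5/2$-approximation algorithm for general multigraphs and, more generally, a $5k/4$-approximation algorithm for every $k\ge2$. The same numbers bound the integrality gap of the knapsack intersection LP. The algorithm builds a convex combination of solutions one edge at a time, and lets each endpoint veto some of the solutions into which the edge could go. The main ingredient is a theorem about a single knapsack: given a point $x$ of the integral knapsack polytope and a continuum of bins, vetoing bins of measure $5/4-x_e/2$ for each item $e$ prevents every overflow, even though an adversary places the items. The constant $5/4$ cannot be lowered below $6/5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies the \textsc{Demand Matching} problem of Shepherd and Vetta~\cite{SV}. An instance consists of a multigraph $G=(V,E)$, \emph{capacities} $b:V\to\ZZ_+$, \emph{demands} $d:E\to\NN$ and \emph{weights} $w:E\to\ZZ_+$. Write $\delta(v)$ for the set of edges at $v$.\footnote{For a vector or function $\varphi$ and a set $S$, we write $\varphi(S)$ for the sum of its values over $S$. For a multiset, the sum respects multiplicities.} A \emph{demand matching} is a set $M\subseteq E$ with
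\begin{align*}
d(M\cap\delta(v))\le b(v) && \forall v\in V,
\end{align*}
and the goal is to maximize $w(M)$. If $G$ is allowed to be a hypergraph whose edges have at most $k$ vertices, we obtain the \textsc{$k$-Hypergraph Demand Matching} problem. An edge that is infeasible by itself can be discarded, so we assume throughout that $d(e)\le b(v)$ whenever $v\in e$.

The problem contains both $b$-matching and knapsack, and it is $\mathsf{MAXSNP}$-hard~\cite{SV}. Most of the earlier work rounds the \emph{natural LP relaxation}
\begin{equation}\label{eq:nat}
\max\Big\{w^\T x \;:\; x\in[0,1]^E,\ \sum_{e\in\delta(v)}d(e)x_e\le b(v)\ \ \forall v\in V\Big\}. \tag{Natural-LP}
\end{equation}
Its integrality gap on graphs is exactly $3$~\cite{SV,Parekh}. On hypergraphs the gap is at most $2k$~\cite{Parekh,PP}, and it is at least $2(k-1+1/k)$ whenever a projective plane of order $k-1$ exists~\cite{Parekh}. Goemans and Pan~\cite{GP} were the first to go below $3$ on graphs. They used the \emph{knapsack intersection LP}
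\begin{equation}\label{eq:kn}
\max\big\{w^\T x : x\in K(v)\ \ \forall v\in V\big\}, \tag{Knapsack-LP}
\end{equation}
where $K(v):=\Conv\{\chi^S:S\subseteq E,\ d(S\cap\delta(v))\le b(v)\}$, and a multiple-choice version of it for multigraphs. This relaxation is the first level of a hierarchy of Jozefiak, Shepherd and Weninger~\cite{JSW}. Table~\ref{tab:known} collects the known ratios.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Instances} & \textbf{Ratio} & \textbf{Reference}\\
\hline
General multigraphs & $3.264$ (randomized) & \cite{SV}\\
 & $3$ & \cite{Parekh}\\
 & $3/2+\sqrt2+\varepsilon\approx2.914+\varepsilon$ (randomized) & \cite{GP}\\
 & $5/2$ & this paper\\
\hline
Edges of size at most $k$ & $2k$ & \cite{Parekh,PP}\\
 & $5k/4$ & this paper\\
\hline
Bipartite multigraphs & $2+\varepsilon$ (randomized) & \cite{GP}\\
\hline
\end{tabular}
\caption{Approximation ratios for demand matching.}
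\label{tab:known}
\end{table}

Our main result is the following.

\begin{theorem}\label{thm:main}
There are deterministic polynomial-time algorithms with approximation ratio
\begin{itemize}[itemsep=0pt]
\item $5/2$ for the \textsc{Demand Matching} problem;
\item $5k/4$ for the \textsc{$k$-Hypergraph Demand Matching} problem, for every $k\ge2$.
\end{itemize}
Both ratios hold against the optimum of \eqref{eq:kn}.
\end{theorem}

As far as we know, these are the best ratios for both problems. The algorithm treats parallel edges like any others. For general graphs, this answers the question in~\cite{GP} of whether \eqref{eq:kn} can be rounded on multigraphs without bundling parallel edges. We do not improve the ratio $2+\varepsilon$ of~\cite{GP} for bipartite graphs.

\subsection{Overview of the Algorithm}

\paragraph{Iterative Packing.} We start from the iterative packing method of Parekh~\cite{Parekh}. Let $x$ be a fractional solution and let $T$ be the target ratio. Each point $c$ of the interval $\Omega:=[0,T)$ is a \emph{bin} that holds an initially empty solution $M_c$. The edges are processed in nonincreasing order of demand, and edge $e$ is added to a set of bins of measure $x_e$. If all the $M_c$ remain feasible, then the best of them has weight at least $w^\T x/T$.

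Parekh puts $e$ into any bins where it fits. He bounds the measure of the bins where it does not fit at one endpoint by comparing volumes, and adds these bounds over the endpoints. This analysis is weak in two situations. If $d(e)$ is a sizable fraction of the capacity, a bin can be far from full and still have no room for $e$. If $x_e=1$, the analysis needs $T\ge3$ on graphs however small $d(e)$ is: one unit for each endpoint and one for $e$.

\paragraph{The Veto Game.} We let a vertex also refuse bins in which $e$ does fit, in order to protect the edges that come later. A vertex has no control over its neighbors, so it treats them as an adversary. This leads to a game on a single knapsack.

Consider a knapsack of capacity $1$ and items $1,\dots,n$ with sizes $1\ge d_1\ge\dots\ge d_n>0$. A set $S$ is \emph{feasible} if $d(S)\le1$. A \emph{cover} of $x\in[0,1]^n$ assigns a \emph{mass} $\lambda_S\ge0$ to each feasible set so that $\sum_S\lambda_S\chi^S=x$. We call $x\in[0,1]^n$ \emph{admissible} if
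\[
\sum_{e\in[n]}d_ex_e\le1\qquad\text{and}\qquad x\text{ has a cover of total mass at most }\frac{65}{64}.
\]
Every point of the integral knapsack polytope $\Conv\{\chi^S:d(S)\le1\}$ is admissible. The slack of $1/64$ is what allows us to avoid an $\varepsilon$ in Theorem~\ref{thm:main}.

Let $\mu$ denote Lebesgue measure. The \emph{veto game} for $(d,x,T)$ starts with all bins of $\Omega=[0,T)$ empty and has rounds $e=1,\dots,n$. In round $e$:
\begin{enumerate}[itemsep=0pt]
\item the \emph{packer} vetoes a set $F_e\subseteq\Omega$ with $\mu(F_e)\le 5/4-x_e/2$;
\item the \emph{adversary} picks $A_e\subseteq\Omega\setminus F_e$ with $\mu(A_e)=x_e$, and item $e$ is added to every bin in $A_e$.
\end{enumerate}
All sets of bins in this paper are finite unions of intervals of the form $[\alpha,\beta)$, so a nonempty set has positive measure. The \emph{load} of a bin is the total size of its items. The packer knows $d$ and $x$ in advance, and wins if no load ever exceeds $1$.

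\begin{theorem}\label{thm:game}
If $x$ is admissible and $T\ge5/2$, then the packer has a winning strategy.
\end{theorem}

There is little room to improve the constant. The following is proved in Appendix~\ref{apx:lower}.

\begin{proposition}\label{prop:lower}
Let $m<6/5$ and $T\ge12/5$. There are sizes $d$ and a point $x$ of the integral knapsack polytope for which the adversary defeats every packer whose vetoes have measure at most $m$.
\end{proposition}

\paragraph{Rounding.} Take $T=5k/4$ and let every vertex play as the packer on its own edges. The vertices of an edge $e$ together veto measure at most $k(5/4-x_e/2)\le T-x_e$, so there are enough bins left for $e$.

\paragraph{Related Techniques.} Our proof does not use the contention resolution scheme of~\cite{GP}. It is closer to work on weighted edge coloring, where all capacities are equal and the edges must be partitioned into few feasible sets~\cite{CR,CG,FS,KS,GK}. For bipartite graphs, Feige and Singh~\cite{FS} and Khan and Singh~\cite{KS} first give distinct colors to heavy edges at each vertex and then color the other edges greedily in decreasing order. Our strategy also begins by separating the largest items. However, we must deal with unequal capacities, and with the fact that a solution can use each edge only once, which is the reason for the term $x_e/2$. The veto game can be viewed as a fractional bin packing analogue of online list coloring~\cite{Schauz,Zhu}.

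\subsection{Organization of This Paper}

Section~\ref{sec:game} proves Theorem~\ref{thm:game}. Section~\ref{sec:round} presents the rounding algorithm and derives Theorem~\ref{thm:main}. Section~\ref{sec:concl} lists open problems. The appendices contain the proof of Proposition~\ref{prop:lower} and a polynomial-size LP relaxation.

\section{A Winning Strategy for the Veto Game}\label{sec:game}

Fix an admissible $x$ and $T\ge5/2$. Items with $x_e=0$ can be ignored. If $x([n])\le5/4$, the packer wins by always vetoing the nonempty bins, which have measure at most $5/4-x_e$ in round $e$. So assume that $x([n])>5/4$.

Let $p$ be the least index with $x([p])\ge5/4$, and let $s:=d_p$. We have $s\le1/2$: otherwise each feasible set would contain at most one item of $[p]$, giving $x([p])\le65/64$. Write $x=a+r$, where
\[
a_e:=x_e\ \ (e<p),\qquad a_p:=\tfrac54-x([p-1]),\qquad a_e:=0\ \ (e>p).
\]
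Thus $a$ consists of the first $5/4$ units of $x$, and $r\ge0$ is the rest. Call an item \emph{large} if its size exceeds $1/5$, and \emph{small} otherwise.

Here is the idea of the strategy. The packer forces the first $5/4$ units into distinct bins, which become the \emph{primary} bins, and keeps a plan for packing later items into these bins. The adversary can divert items to the other, \emph{secondary}, bins and fill them up. Each diverted item, however, leaves a gap in a primary bin, and later items are no bigger than that gap. The packer therefore recovers primary bins as it loses secondary ones. We keep track of this exchange in two ways:
\begin{itemize}[itemsep=0pt]
\item \textbf{\emph{Large items:}} a bin holds at most four of them, and we count the gaps.
\item \textbf{\emph{Small items:}} a bin with no room for one is more than $4/5$ full, and we compare volumes.
\end{itemize}

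\subsection{The Plan}

A \emph{pattern} is a pair $(h,R)$, where the \emph{head} $h$ is an item of $[p]$, the \emph{body} $R$ is a multiset of items from $\{p,\dots,n\}\setminus\{h\}$, and $d_h+d(R)\le1$.

\begin{lemma}[Plan]\label{lem:plan}
There is a finite family of patterns with nonnegative masses such that:
\begin{enumerate}[label=\textup{(P\arabic*)},itemsep=0pt]
\item\label{P1} the patterns with head $h$ have total mass $a_h$;
\item\label{P2} the copies of an item $e$ in the bodies have total mass exactly $r_e$ if $e$ is large, and between $3r_e/4$ and $r_e$ if $e$ is small;
\item\label{P3} a body with a repeated item has the form $\{e,e\}$ with $e$ large.
\end{enumerate}
Given a cover of $x$ of total mass at most $65/64$, such a family can be computed in polynomial time.
\end{lemma}

\begin{proof}
Start with the cover. We will freely split a set into identical pieces that share its mass. Mark every occurrence of an item $e<p$, and mark occurrences of $p$ of total mass $a_p$. Then the marked occurrences of each item $e$ have mass $a_e$, and the unmarked ones have mass $r_e$. We rearrange the sets until each has exactly one mark. The marked item will be the head, and the other items will form the body.

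Let $t(S)$ be the number of marks in $S$, so that $\sum_S\lambda_St(S)=5/4$. Let $m_0\le65/64$ be the mass of the sets with no mark, and define the \emph{excess}
\[
X:=\sum_{S:\,t(S)\ge1}\lambda_S\,(t(S)-1).
\]
The sets with a mark have mass at most $65/64-m_0$. Hence
\begin{equation}\label{eq:excess}
X\ge m_0+\frac{15}{64}\ge\frac{16}{13}\,m_0 .
\end{equation}

\emph{Step 1: pairing.} Set aside the same fraction of every set with no mark, so that the remaining mass of such sets is $\min\{m_0,2X/3\}$. By \eqref{eq:excess}, the fraction set aside is at most $7/39<1/4$. Regard a set $B$ with $t(B)\ge2$ as able to absorb mass $\frac23(t(B)-1)\lambda_B$. These amounts sum to $2X/3$. After splitting, we can therefore pair each remaining set $C$ with no mark with a set $B$ having $t\ge2$ marks, so that $B$ has mass $3\gamma$ and $C$ has mass $2(t-1)\gamma$ for some $\gamma>0$. If we pair greedily, each pair exhausts one of the original sets, so there are no more pairs than sets. Pair any leftover set with at least two marks with $C=\emptyset$.

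\emph{Step 2: merging a pair.} Let $h_1<\dots<h_t$ be the marked items of $B$, and let $H:=\{h_1,\dots,h_{t-1}\}$. We have $H\subseteq[p-1]$ and $C\subseteq\{p,\dots,n\}$. Thus $H\cap C=\emptyset$, and each item of $C$ has size at most $s\le d_{h_i}$ for all $i$.

List the items of $C\setminus B$ in any order. For $i=1,\dots,t-1$, let $C_i$ be the longest initial segment of the list, after $C_1,\dots,C_{i-1}$ are removed, that has size at most $d_{h_i}$. Let $N_i$ consist of the first item of the list outside $C_1\cup\dots\cup C_i$, with $N_i=\emptyset$ if there is none. Since $N_i\subseteq C_{i+1}$ for $i\le t-2$, the sets $N_i$ are disjoint. Replace $B$ and $C$ by the following sets:
\[
\begin{array}{lll}
\text{(a)} & (B\setminus H)\cup C_1\cup\dots\cup C_{t-1} & \text{with mass }2\gamma,\\[2pt]
\text{(b)} & (B\setminus H)\cup N_1\cup\dots\cup N_{t-1} & \text{with mass }\gamma,\\[2pt]
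\text{(c)} & \{h_i\}\cup\big(C\setminus(C_i\cup N_i)\big) & \text{with mass }2\gamma,\text{ for each }i\in[t-1],\\[2pt]
\text{(d)} & \{h_i\}\cup N_i & \text{with mass }\gamma,\text{ for each }i\in[t-1].
\end{array}
\]
All these unions are disjoint, and each new set has exactly one mark. Every item of $B$ keeps mass $3\gamma$, and each index $i$ accounts for mass $2\gamma$ of every item of $C$. So the marked and unmarked masses of all items are preserved.

The sets (a) and (b) are feasible because $d(C_i),d(N_i)\le d_{h_i}$. Consider a set (c). If $N_i\ne\emptyset$, then $d(C_i\cup N_i)>d_{h_i}$, so its size is less than $d(C)$. If $N_i=\emptyset$, then $C\setminus C_i\subseteq(C\cap B)\cup C_1\cup\dots\cup C_{i-1}$, so its size is at most $d(C\cap B)+d(H)\le d(B)$. Finally, a set (d) has size at most $d_{h_i}+s\le d(B)-(t-2)s$. It is therefore feasible, and if $t\ge3$ it has room for one more item of size at most $s$.

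\emph{Step 3: the sets that were set aside.} Discard the small items in these sets, which is allowed by \ref{P2}. If they contain no large item, we are done. Otherwise $s>1/5$, so every marked item is large and every set of the original cover has at most four marks. By \eqref{eq:excess}, the mass set aside is $m_0-2X/3\le X/3-15/64$. Each set has at most four large items, so the large items still to be placed have total mass at most $4X/3-15/16$.

Let $X'$ be the part of $X$ that comes from sets with at least three marks. The sets (d) with $t\ge3$ have total mass $X'/3$. Per unit of mass, an original set with $t=1,2,3,4$ marks contributes $0,4,6,9$, respectively, to $4X-X'$. Each of these numbers is at most $9t/4$, so
\[
4X-X'\le\frac94\cdot\frac54=\frac{45}{16},\qquad\text{that is,}\qquad \frac{4X}{3}-\frac{15}{16}\le\frac{X'}{3}.
\]
After splitting, we can thus place the remaining large items by adding at most one to each set (d) with $t\ge3$. Only this step can create a repeated item, and the affected body is then $\{e,e\}$ with $e$ large. This proves \ref{P1}--\ref{P3}.

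Each step creates polynomially many sets. The masses arise from additions, subtractions, one common scaling in Step 1, and a bounded number of multiplications and divisions by integers that are $O(n)$. They therefore have polynomial encoding length.
\end{proof}

\subsection{The First \texorpdfstring{$p$}{p} Rounds}\label{sec:open}

In a round $e<p$, the packer vetoes the nonempty bins, which have measure $x([e-1])<5/4-x_e$. The bins of $A_e$ become \emph{primary} bins with head $e$. Using \ref{P1}, the packer assigns to each of them a pattern with head $e$, so that every pattern is assigned to a set of measure equal to its mass. We speak of the body of a primary bin, meaning the body of its pattern.

At the start of round $p$, the primary bins have measure $5/4-a_p$. Every pattern with $p$ in its body has already been assigned, since its head is not $p$. By \ref{P2} and \ref{P3}, the bins with $p$ in their body have measure between $r_p/2$ and $r_p$. The packer vetoes all other primary bins. This is allowed, because their measure is at most
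\[
\frac54-a_p-\frac{r_p}{2}\le\frac54-\frac{x_p}{2}.
\]
The adversary must now put $p$ into empty bins of measure at least $x_p-r_p=a_p$. The packer chooses measure exactly $a_p$ of these bins, makes them primary with head $p$, and assigns them the remaining patterns.

All other bins are \emph{secondary}; they have no head, and their body is empty. At this point:
\begin{itemize}[itemsep=0pt]
\item The primary bins have measure $5/4$. Each contains its head, which has size at least $s$, and possibly a copy of $p$ from its body.
\item The secondary bins have measure $Z:=T-5/4\ge5/4$. Each is empty or contains only $p$.
\end{itemize}
In particular, no load exceeds $1$.

\subsection{Large Items}\label{sec:large}

Suppose that $p$ is large; otherwise this subsection is skipped. Call the round of a large item $e>p$ \emph{early} if $d_e>1-2s$, and \emph{late} otherwise. The early rounds precede the late ones. We equip the bins with \emph{slots}, which \emph{open} at specified times:
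\begin{itemize}[itemsep=0pt]
\item A primary bin has one slot for each copy of a large item $f$ in its body. This slot has size $d_f$ and opens at the start of round $f$.
\item A secondary bin has two slots of size $s$, which open at the start of round $p$. It has a third slot of size $1-2s$, which opens just before the first late round, if there is one.
\end{itemize}
Since heads are large, every bin has at most three slots. In each bin, the sizes of the slots and of the head, if any, sum to at most $1$. Moreover, a slot that is open in round $e$ has size at least $d_e$.

We maintain that each large item in a bin, other than the head, occupies its own open slot. This holds after round $p$, and it keeps all loads at most $1$. Let $\kappa(c)$ be the number of open, unoccupied slots in bin $c$.

\begin{quote}
\textbf{Rule for a large item $e>p$.} After the slots of $e$ open, veto a set of measure exactly $5/4-x_e/2$ consisting of bins with the smallest values of $\kappa$.
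\end{quote}

\begin{lemma}[Free slots]\label{lem:large}
In the round of each large item $e>p$, every bin that is not vetoed has $\kappa\ge1$.
\end{lemma}

\begin{proof}
We use induction over the rounds. The bins that are not vetoed have measure $Z+x_e/2$, so it suffices to show that, once the slots of $e$ are open,
\begin{equation}\label{eq:support}
\mu\{\kappa\ge1\}\ge Z+\frac{x_e}{2}.
\end{equation}
By \ref{P2}, the open slots of primary bins have total mass $r_p+\dots+r_e$ at that time. The occupied slots, over all bins, have total mass $r_p+\dots+r_{e-1}$. Since $r_e=x_e$,
\begin{equation}\label{eq:count}
\int_\Omega\kappa=\begin{cases}2Z+x_e&\text{in an early round,}\\ 3Z+x_e&\text{in a late round.}\end{cases}
\end{equation}

If some primary bin has three open slots, then $s+3d_e\le1$. This gives $2s+d_e\le2-5d_e<1$, so the round is late. Hence $\kappa\le2$ everywhere in an early round, and \eqref{eq:support} follows from \eqref{eq:count}.

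For the late rounds we use the potential $\Psi:=\int_\Omega\psi$, where
\[
\psi(c):=\begin{cases}
0&\text{if }\kappa(c)=0,\\
1/2&\text{if }\kappa(c)\ge1\text{ and some slot of $c$ is not yet open},\\
1&\text{if }\kappa(c)\ge1\text{ and all slots of $c$ are open}.
\end{cases}
\]
We add to the induction the claim that $\Psi\ge Z$ just before the slots of $e$ open. In the first late round this holds because every secondary bin has just opened its last slot.

To deduce \eqref{eq:support}, compare the indicator of $\kappa(c)\ge1$ after the slots of $e$ open with the value of $\psi(c)$ before they open. The difference is never negative. If $c$ has one slot for $e$, the difference is at least $1/2$. If $c$ has two slots for $e$, then it has no others by \ref{P3}, and the difference is $1$. The slots for $e$ have total mass $x_e$, so \eqref{eq:support} follows.

It remains to show that $\Psi\ge Z$ after $e$ is placed. Let $\nu_i$ be the measure of the bins with $\kappa=i$ at the time of the veto. If $\nu_2+\nu_3\ge Z+x_e/2$, then $e$ enters only bins with $\kappa\ge2$, and $\psi$ decreases nowhere during the round. Otherwise, the bins that are not vetoed are those with $\kappa\ge2$ together with measure
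\[
z:=Z+\frac{x_e}{2}-\nu_2-\nu_3
\]
of those with $\kappa=1$. After the round, a bin that had $\kappa=3$ has $\psi=1$. A bin that had $\kappa=2$, or that had $\kappa=1$ and was vetoed, has $\psi\ge1/2$. By \eqref{eq:count},
\[
2\Psi\ge2\nu_3+\nu_2+\nu_1-z=(\nu_1+2\nu_2+3\nu_3)-Z-\frac{x_e}{2}=2Z+\frac{x_e}{2}.\qedhere
\]
\end{proof}

Thus, whichever bins the adversary picks, item $e$ can occupy an open slot in each of them.

\subsection{Small Items}\label{sec:small}

A bin is \emph{dirty} if it contains a small item that is neither its head nor in its body, and \emph{clean} otherwise. In the round of a small item $e>p$, a bin is \emph{reserved} if it is clean and its body contains $e$. A reserved bin contains only its head, large items in slots, and small items of its body other than $e$. Its load is therefore at most $1-d_e$.

\begin{quote}
\textbf{Rule for a small item $e>p$.} Among the bins that are not reserved, veto a set of measure exactly $5/4-x_e/2$ consisting of bins with the largest loads.
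\end{quote}
There are enough such bins, because no secondary bin is reserved.

To analyze the rule, we measure how widely the load is spread. Let $\ell(c)$ be the current load of bin $c$, and for $\theta\ge0$ define
\[
\Phi(\theta):=\int_\Omega\min\{\ell(c),\theta/2\}\,dc .
\]
We say that $\theta$ is \emph{supported} if $\Phi(\theta)\ge\frac54\cdot\frac\theta2$. Since $\Phi(\theta)/\theta$ is nonincreasing, every nonnegative number below a supported number is supported. Since loads only grow, a supported number stays supported. Since every primary bin has load at least $s$, the number $s$ is supported.

Call a bin \emph{tall} if its load is not supported. Every tall bin has a larger load than every bin that is not tall. We maintain the invariant
\begin{equation}\label{eq:inv}
\text{every tall bin is clean.}\tag{$\star$}
\end{equation}
It holds before the round of the first small item $e>p$. Indeed, a dirty bin exists at that time only if $p$ is small, and it is then a secondary bin with load $s$.

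In the next three lemmas, $e>p$ is a small item, and we assume that \eqref{eq:inv} holds at the start of round $e$.

\begin{lemma}[Tall bins]\label{lem:tall}
Every tall bin is reserved or vetoed in round $e$.
\end{lemma}

\begin{proof}
It suffices to show that the tall bins that are not reserved have measure at most $5/4-x_e/2$. Let $J$ be the measure of the tall secondary bins, and let $U$ be the measure of the primary bins that are not tall.

We claim that $J\le U/3$. Suppose that $J>0$, and let $\theta>0$ be the least load of a tall bin. By \eqref{eq:inv}, a tall secondary bin contains only large items. It has at most three of them, each of size at most $s$, so $\theta\le3s$. Every primary bin thus has load at least $\theta/3$. As $\theta$ is not supported,
\[
\frac54\cdot\frac\theta2>\Phi(\theta)\ge\Big(\frac54-U+J\Big)\frac\theta2+U\cdot\frac\theta3,
\]
which gives $J<U/3$ and proves the claim.

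By \ref{P2} and \ref{P3}, the primary bins with $e$ in their body have measure at least $3x_e/4$. By \eqref{eq:inv}, each of them is reserved or not tall. Hence the tall primary bins that are not reserved have measure at most $5/4-W$, where $W:=\max\{U,3x_e/4\}$. Adding the tall secondary bins gives at most
\[
\frac54-W+\frac U3\le\frac54-\frac{2W}{3}\le\frac54-\frac{x_e}{2}.\qedhere
\]
\end{proof}

\begin{lemma}[No overflow]\label{lem:small}
Every bin with load greater than $1-d_e$ is vetoed in round $e$.
\end{lemma}

\begin{proof}
Let $L:=1-d_e$, and let $\beta$ be the measure of the bins with load greater than $L$. None of them is reserved. If $L$ is not supported, then they are all tall, and Lemma~\ref{lem:tall} applies. If $L$ is supported, then admissibility gives
\[
1-d_ex_e\ \ge\ \sum_{f<e}d_fx_f\ =\ \int_\Omega\ell\ \ge\ \Phi(L)+\beta\cdot\frac L2\ \ge\ \Big(\frac54+\beta\Big)\frac L2 .
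\]
On the other hand, since $x_e\le1$ and $d_e\le1/5$,
\[
\Big(\frac52-\frac{x_e}{2}\Big)\frac L2-(1-d_ex_e)=\frac{(1-x_e)(1-5d_e)}{4}\ge0 .
\]
Together these yield $\beta\le5/4-x_e/2$, so the rule vetoes all of these bins.
\end{proof}

\begin{lemma}[Invariance]\label{lem:inv}
The invariant \eqref{eq:inv} holds at the end of round $e$.
\end{lemma}

\begin{proof}
Let $c$ be a bin that is dirty at the end of the round. If $c\notin A_e$, then $c$ was already dirty, and its load is unchanged and still supported. So let $c\in A_e$, and let $\theta$ be its load before the round. A reserved bin stays clean when it receives $e$, so $c$ was neither reserved nor vetoed. By Lemma~\ref{lem:tall}, $\theta$ was supported. By the rule, every bin of $F_e$ had load at least $\theta$.

If $\theta=0$, the new load $d_e\le s$ is supported. Otherwise $c$ held an earlier item, so $\theta\ge d_e$. Let $\ell'$ and $\Phi'$ denote $\ell$ and $\Phi$ after the round. For every $c'\in F_e\cup A_e$,
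\[
\min\Big\{\ell'(c'),\frac{\theta+d_e}{2}\Big\}\ge\min\Big\{\ell(c'),\frac\theta2\Big\}+\frac{d_e}{2}.
\]
For $c'\in F_e$ this holds because $\ell(c')\ge\theta\ge(\theta+d_e)/2$, and for $c'\in A_e$ because $\ell'(c')=\ell(c')+d_e$. For all other bins the inequality holds without the term $d_e/2$. Since $\mu(F_e\cup A_e)=5/4+x_e/2$, integrating gives
\[
\Phi'(\theta+d_e)\ge\Phi(\theta)+\frac54\cdot\frac{d_e}{2}\ge\frac54\cdot\frac{\theta+d_e}{2}.
\]
So the new load of $c$ is supported.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
The packer computes the patterns of Lemma~\ref{lem:plan}, plays the first $p$ rounds as in Section~\ref{sec:open}, and then follows the rules for large and small items. Every veto has measure at most $5/4-x_e/2$. No load exceeds $1$ after the first $p$ rounds, and by Lemma~\ref{lem:large} this remains true through the rounds of the large items. By Lemma~\ref{lem:inv}, the invariant \eqref{eq:inv} holds at the start of each remaining round, so Lemma~\ref{lem:small} rules out an overflow in those rounds.
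\end{proof}

\section{The Rounding Algorithm}\label{sec:round}

Let $G=(V,E)$ be a hypergraph whose edges have at most $k$ vertices, where $k\ge2$. Parallel edges are allowed, and isolated vertices are deleted. Fix one ordering of $E$ by nonincreasing demand. Each vertex $v$ defines a knapsack whose items are the edges of $\delta(v)$, in this order, with sizes $d(e)/b(v)$. We call $x\in[0,1]^E$ \emph{locally admissible} if $x|_{\delta(v)}$ is admissible for this knapsack for every $v$. Every feasible solution of \eqref{eq:kn} is locally admissible.

\subsection{Iterative Packing with Vetoes}

Algorithm~\ref{alg} runs one veto game per vertex, all on the same set of bins.

\begin{algorithm}[ht]
\caption{Iterative packing with vetoes.}\label{alg}
\KwIn{an instance $(G,b,d,w)$, a locally admissible $x$, and for each $v\in V$ a cover of $x|_{\delta(v)}$ of total mass at most $65/64$.}
\KwOut{a demand matching.}
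Let $T:=5k/4$, and let $M_c:=\emptyset$ for all $c\in\Omega=[0,T)$.\\
For each $v\in V$, start a veto game on $\Omega$ with the packer of Theorem~\ref{thm:game}.\\
\ForEach{$e\in E$ with $x_e>0$, in the fixed order}{
 For each $v\in e$, let $F_e^v$ be the set that the packer at $v$ vetoes for $e$.\\
 Let $A_e$ be the leftmost subset of $\Omega\setminus\bigcup_{v\in e}F_e^v$ of measure $x_e$.\\
 Add $e$ to $M_c$ for all $c\in A_e$, and play $A_e$ as the adversary's move at each $v\in e$.
}
\Return{a set $M_c$ of maximum weight}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
The set $A_e$ always exists, and every $M_c$ is a demand matching.
\end{lemma}

\begin{proof}
The bins that no vertex of $e$ vetoes have measure at least
\[
T-k\Big(\frac54-\frac{x_e}{2}\Big)=\frac{kx_e}{2}\ge x_e .
\]
So $A_e$ exists, and it is a legal move in the game at each $v\in e$. The load of bin $c$ in the game at $v$ is $d(M_c\cap\delta(v))/b(v)$. Since $T\ge5/2$, Theorem~\ref{thm:game} shows that this is at most $1$.
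\end{proof}

\begin{lemma}\label{lem:weight}
The output of Algorithm~\ref{alg} has weight at least $\frac{4}{5k}\,w^\T x$.
\end{lemma}

\begin{proof}
We have $\int_\Omega w(M_c)\,dc=\sum_e w(e)x_e$, and $\Omega$ has measure $5k/4$.
\end{proof}

These two lemmas bound the integrality gap of \eqref{eq:kn} by $5k/4$, and hence by $5/2$ on multigraphs.

\subsection{Polynomial-Time Implementation}

Optimizing exactly over \eqref{eq:kn} includes the knapsack problem as a special case. The slack in the definition of admissibility lets us solve a slightly weaker LP instead. The following lemma is proved in Appendix~\ref{apx:lp}.

\begin{lemma}\label{lem:lp}
Let $\LPOPT$ be the optimum of \eqref{eq:kn}. In deterministic polynomial time, one can compute a locally admissible $x$ with $w^\T x\ge\LPOPT$ and, for each $v\in V$, a cover of $x|_{\delta(v)}$ of total mass at most $65/64$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
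Run Algorithm~\ref{alg} on the output of Lemma~\ref{lem:lp}. By Lemmas~\ref{lem:feasible} and~\ref{lem:weight}, the result is a demand matching of weight at least $\frac4{5k}\LPOPT$.

For the running time, first compute the patterns at all vertices by Lemma~\ref{lem:plan}. Store $\Omega$ as a list of intervals on each of which $M_c$ and the state of $c$ in every game are constant. Break all ties between bins from left to right. Then choosing a set of prescribed measure, whether a veto, a set $A_e$, or the bins that receive a given pattern, splits at most one interval. There are polynomially many such choices, so there are polynomially many intervals. Let $D$ be a common denominator of $1/4$, the numbers $x_e/2$ and the pattern masses; it can be taken to have polynomial encoding length. Every prescribed measure is a multiple of $1/D$, and by induction so is every endpoint. The algorithm therefore runs in polynomial time.
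\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Allowing the vertices to veto solutions in iterative packing gives a deterministic $5/2$-approximation for demand matching, and a $5k/4$-approximation for edges of size at most $k$. The running time is a polynomial of high degree, because of the LP in Appendix~\ref{apx:lp}; we have not tried to optimize it. As in~\cite{Parekh}, the argument also applies when an edge has different demands at its different vertices, provided that one ordering of the edges is nonincreasing at every vertex.

We close with some open problems. On graphs, the integrality gap of \eqref{eq:kn} lies between $3/2$, attained by a triangle with unit demands and capacities, and $5/2$. On hypergraphs, projective planes give the lower bound $k-1+1/k$ for infinitely many $k$ (see~\cite{Parekh}). What are the exact values? It would also be interesting to know whether the packer can win with $6/5$ in place of $5/4$, which would bound the gap on graphs by $12/5$. By Proposition~\ref{prop:lower}, this is the most that a better constant in the veto game can give. Finally, it remains open whether a ratio below $2$ is possible on bipartite graphs.

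\appendix

\section{A Lower Bound for the Veto Game}\label{apx:lower}

The example mixes solutions made of two halves with solutions made of three thirds. The adversary separates the halves and then sends the thirds to the same bins.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $N\ge3$ so that $\eta:=6/(5N)<6/5-m$. Take $N$ items of size $1/2$ and $N$ items of size $1/3$, each with $x_e=\eta$. These are the marginals of a random feasible set that is a uniform pair of halves with probability $3/5$ and a uniform triple of thirds with probability $2/5$. So $x$ lies in the integral knapsack polytope.

In the round of a half, the empty bins that are not vetoed have measure at least $T-6/5-m>\eta$. The adversary can therefore put all the halves into distinct bins, which form a set $H$ of measure $6/5$. In each later round $\mu(H\setminus F_e)\ge6/5-m>\eta$, and the adversary plays inside $H$. A bin of $H$ overflows if it receives two thirds. If this has not happened before the last round, then the bins with a half and a third have measure $6/5-\eta>m$. Some of them are not vetoed, and the adversary includes such bins in its last move.
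\end{proof}

\section{A Polynomial-Size Relaxation}\label{apx:lp}

This appendix proves Lemma~\ref{lem:lp}. At each vertex, the LP guesses the $64$ largest selected edges and treats the others fractionally. Disjunctive formulations of this kind are due to Bienstock~\cite{Bienstock} and Pritchard~\cite{Pritchard}. The bound on the fractional part follows an argument of Shmoys and Tardos~\cite{ST}.

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
Let $\mathcal S_v:=\{S\subseteq\delta(v):|S|\le64,\ d(S)\le b(v)\}$. If $|S|=64$, let $L_v(S)$ be the set of edges of $\delta(v)$ that come after all edges of $S$ in the fixed order. If $|S|<64$, let $L_v(S):=\emptyset$. Maximize $w^\T x$ over nonnegative $(x,\lambda,y)$ subject to
\begin{align*}
\sum_{S\in\mathcal S_v}\lambda_{v,S}&=1 &&\forall v\in V,\\
\sum_{S\in\mathcal S_v:\,e\in S}\lambda_{v,S}+\sum_{S\in\mathcal S_v:\,e\in L_v(S)}y_{v,S,e}&=x_e &&\forall v\in V,\ e\in\delta(v),\\
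\sum_{e\in L_v(S)}d(e)\,y_{v,S,e}&\le\big(b(v)-d(S)\big)\lambda_{v,S} &&\forall v\in V,\ S\in\mathcal S_v,\\
y_{v,S,e}&\le\lambda_{v,S} &&\forall v\in V,\ S\in\mathcal S_v,\ e\in L_v(S).
\end{align*}
This LP has polynomial size. Any set $Q\subseteq\delta(v)$ with $d(Q)\le b(v)$ gives a solution to the constraints at $v$: let $S$ consist of its first $\min\{64,|Q|\}$ edges, and set $\lambda_{v,S}=1$ and $y_{v,S,e}=1$ for $e\in Q\setminus S$. By convexity, every feasible solution of \eqref{eq:kn} extends to a feasible solution of this LP. An optimal solution $(x,\lambda,y)$ therefore has $w^\T x\ge\LPOPT$.

Fix $v$. The constraints imply that $x_e\le1$ for $e\in\delta(v)$ and that $\sum_{e\in\delta(v)}d(e)x_e\le b(v)$. It remains to construct a cover.

Let $S\in\mathcal S_v$ have $\lambda_{v,S}>0$, and put $z_e:=y_{v,S,e}/\lambda_{v,S}\in[0,1]$ for $e\in L_v(S)$. Starting at $0$, lay out consecutive half-open intervals of lengths $z_e$ in the fixed order. For $u$ uniform in $[0,1)$, let $R$ be the set of edges whose intervals contain one of the points $u,u+1,u+2,\dots$. Then $\Pr[e\in R]=z_e$. The set $R$ takes at most $|E|+1$ values, which we can list together with their probabilities.

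For $i\ge1$, the demand of the edge at the point $u+i$, if there is one, is at most the average demand over $[u+i-1,u+i)$. These windows are disjoint. Hence the edges of $R$ other than the first have total demand at most $\sum_e d(e)z_e\le b(v)-d(S)$.

Let $Q:=S\cup R$. If $R=\emptyset$, then $Q$ is feasible at $v$. Otherwise $|Q|\ge65$, and $Q$ becomes feasible when its $65$th edge is deleted. By the ordering, it also becomes feasible when any one of its first $65$ edges is deleted. Divide $Q$ into $65$ possibly empty classes according to position modulo $65$. In both cases, the complement in $Q$ of each class is feasible, and every edge of $Q$ lies in exactly $64$ of the $65$ complements. Give each complement mass $\lambda_{v,S}/64$ times the probability of this value of $R$. Summing over all $S$ and all values of $R$ yields a cover of $x|_{\delta(v)}$ with polynomial support and total mass $65/64$.
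\end{proof}

\end{document}
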